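# An Exact Drell–Levy–Yan Relation for Scheme Invariant Evolution Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factorisation scheme invariant evolution kernels of deep inelastic scattering and $e^+e^-$ annihilation obey the Drell–Levy–Yan (DLY) relation at next to leading order, but not beyond. We extend the space like kernels to two different photon virtualities. The extended kernels obey a DLY relation exactly, to all orders in massless QCD with a running coupling. The same continuation gives the time like splitting functions and coefficient functions. Assuming the usual threshold expansion, we also show that the violation of the original relation is proportional to the $\beta$ function at every order.

## 1. INTRODUCTION

Deep inelastic scattering (DIS), $l+P(p)\to l+X$, is described by structure functions of the virtuality $Q^2=-q^2$ and of $x=Q^2/2p\cdot q$. They factorise into coefficient functions and parton distributions, each of which depends on the factorisation scheme. The kernels that evolve the structure functions themselves in $Q^2$ are free of this dependence [1].

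Single inclusive annihilation, $e^+e^-\to h(p)+X$, is described in the same way, with $Q^2=q^2$, $z=2p\cdot q/Q^2$ and fragmentation functions. Drell, Levy and Yan proposed that the two processes are connected by the continuation $x\to1/z$ [2]. Blümlein, Ravindran and van Neerven showed this for the scheme invariant kernels at next to leading order (NLO) [3]. It fails at the next order, NNLO [4].

The relation that holds at all orders is Eq. (8) below. Its derivation relies only on the standard framework of dimensionally regularised perturbation theory and collinear factorisation. We write $d=4-2\epsilon$, $a_s=\alpha_s/4\pi$ and

$$\beta_\epsilon=\frac{da_s}{d\ln\mu^2}=-\epsilon a_s+\beta(a_s),\qquad \beta=-\beta_0a_s^2-\dots$$

## 2. SCHEME TRANSFORMATION

Let $n,\bar n$ be light like vectors with $n\cdot\bar n=1$. A parton $p_1$ absorbs a photon $q_1$ and produces a state $X$, which turns into a parton $p_2$ and a photon $q_2$:

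$$p_r=\lambda_r n,\qquad q_r=-u_r n+\nu\bar n,\qquad \lambda_r=u_r+\sigma\qquad(r=1,2).\tag{1}$$

The state $X$ has momentum $\sigma n+\nu\bar n$, and the virtualities are $Q_r^2=2\nu u_r$. We put

$$x_r=\frac{u_r}{\lambda_r},\qquad \bar u=\sqrt{u_1u_2},\qquad Q^2=2\nu\bar u,\qquad \xi=\frac{u_1-u_2}{2}.$$

DIS is the forward limit $\xi=0$.

We treat the singlet case, $i=q,g$. The non-singlet case is the same with $1\times1$ matrices. Define the partonic functions, before mass factorisation, by

$$W_{Ii}(u_1,u_2;\sigma)=\frac{\mathcal N_I}{g_i\sqrt{\lambda_1\lambda_2}}\sum_X\int d\Phi_X\,\mathcal A_{Ii}(\lambda_1)\,\bar{\mathcal A}_{Ii}(\lambda_2).\tag{2}$$

Here $\mathcal A$ is the amplitude to produce $X$, and $\bar{\mathcal A}(\lambda)=\mathcal A(\lambda^*)^*$. The $g_i$ parton states are summed over, with $g_q=4n_fN_c$ and $g_g=(d-2)(N_c^2-1)$. There are three choices of $I$:

- For $I=T$ we average over the transverse photon polarisations.
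- For $I=L$ both currents are contracted with $n$, and $\mathcal N_L\propto Q^2/(\nu^2a_s(Q^2))$.
- For $I=\phi$ the source is $G^a_{\mu\nu}G^{a\,\mu\nu}$, renormalised at the scale $Q$, and $\mathcal N_\phi\propto1/Q^2$.

The constants are chosen so that $\lambda W$ reduces at $\xi=0$ to the partonic $2F_1$, $F_L/(a_sx)$ and $F_\phi$. The pair $(T,L)$ is equivalent to the pair $(F_2,F_L)$ of Ref. [3], and $(T,\phi)$ is the pair of Ref. [4].

For $u_r>0$, $W$ is the $s$-channel discontinuity of the amplitude for double deeply virtual Compton scattering. It can therefore be computed without separating individual cuts. At fixed $Q^2$ it is homogeneous of degree $-1$ in $(u_1,u_2,\sigma)$.

Such kernels are multiplied by

$$(k\circ k')(u;\sigma)=\int_0^\sigma d\kappa\;k(u;\kappa)\,k'(u+\kappa;\sigma-\kappa),\tag{3}$$

where $u+\kappa$ stands for $(u_1+\kappa,u_2+\kappa)$. The unit is $\delta(\sigma)$, and at $\xi=0$ the product is the Mellin convolution $\otimes$. A kernel acts on functions as $(k\circ f)(u)=\int_0^\infty d\sigma\,k(u;\sigma)f(u+\sigma)$. We write $\partial=\partial_{u_1}+\partial_{u_2}$.

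The discontinuity involves only partons with $\lambda_r\ge u_r>0$. This is the DGLAP region of the generalised parton distributions, and it is closed under evolution. The factorisation theorem [5] thus reads

$$W=C\circ\Gamma,\qquad \beta_\epsilon\frac{\partial\Gamma}{\partial a_s}=P\circ\Gamma.\tag{4}$$

Here $C$ is finite as $\epsilon\to0$, and $\Gamma-1$ contains only poles. The $\overline{\rm MS}$ off-forward splitting kernel $P=\sum_m a_s^{m+1}P^{(m)}$ is independent of $\epsilon$. We set $\mu=Q$.

At lowest order the non-zero entries are

$$W_{Tq}=W_{\phi g}=\delta(\sigma),\qquad W_{Lq}=\frac{4C_F\bar u}{\lambda_1\lambda_2},\qquad W_{Lg}=\frac{8n_f\bar u\,\sigma}{(\lambda_1\lambda_2)^{3/2}}.\tag{5}$$

The last two follow from the forward values $4C_Fx$ and $8n_fx(1-x)$. Indeed, since $n^2=0$, the tree amplitudes contracted with $n$ are proportional to $1/\lambda$, apart from the factor $\sqrt\lambda$ of a quark spinor.

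The inverse of $W_{Lg}$ is the differential operator $f\mapsto\bar u^3\partial^2(f/\bar u)/8n_f$. Hence for either pair $W$ is invertible as a series in $a_s$ and $\epsilon$, and we can define

$$K=\frac{\partial W}{\partial\ln Q^2}\circ W^{-1}=\Big(\beta_\epsilon\frac{\partial C}{\partial a_s}+C\circ P\Big)\circ C^{-1}.\tag{6}$$

The second form shows that $K$ is finite. The first shows that it is unchanged by a scheme transformation $C\to C\circ Z$, $\Gamma\to Z^{-1}\circ\Gamma$. At $\xi=0$ it is the usual physical evolution kernel. The time like kernel $K^T(z)$ is defined by the same formula from the partonic annihilation cross sections $W^T(z)$.

## 3. DRELL-LEVY-YAN RELATIONS

At NLO the continued $\overline{\rm MS}$ splitting functions differ from the time like ones by a finite renormalisation [6], which drops out of the physical kernels [3]. At three loops the continuation gives wrong $\pi^2$ terms [7], also for the physical kernels [4].

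Chen, Yang, Zhu and Zhu traced this to the fact that an amplitude and its conjugate must be continued in opposite directions [8]. In this way they completed the three loop time like splitting functions. He, Xing, Yang and Zhu obtained the third order coefficient functions similarly [9]. The method works on unrenormalised cuts, some of which have to be computed separately. Reciprocity relations [10,8] avoid this, but they determine only the eigenvalues of the splitting matrix.

We take the opposite continuations from Refs. [8,9]. The role of a double discontinuity in the two photon masses was recognised in the parton model [11]; see Ref. [12] for a recent dispersive treatment. Space like and time like exclusive Compton amplitudes were related in Ref. [13]. Our new point is that the two continuations can be carried out on finite, renormalised, four dimensional quantities, once these are taken off-forward.

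Continue a kernel at fixed $Q^2$ and $\sigma$ along $u_1\to ve^{-i\pi}$, $u_2\to ve^{+i\pi}$, with $v>\sigma$, and define

$$\mathcal X[k](z)=z^2\,v\,k\big(ve^{-i\pi},ve^{+i\pi};\,v(1-z)\big).\tag{7}$$

By homogeneity this does not depend on $v$. It sends $x_1$ and $x_2$ to $1/z$ on opposite sides of the cut. One may think of $u_{1,2}=\rho\mp i\eta$, with $\rho$ running from positive to negative values at fixed imaginary skewness.

*For $W$, $C$, $P$ and $K$ this continuation exists and is unique at every order in $a_s$. Moreover, at $\epsilon=0$,*

$$\boxed{\,K^T_{IJ}(z)=\frac{c_I}{c_J}\,\mathcal X[K_{IJ}](z)\,},\qquad c_T=1,\quad c_L=\frac12,\quad c_\phi=\frac{n_f}{C_F},\tag{8}$$

*including the distributions at $z=1$.* The proof has four steps.

**Analyticity.** Take a Feynman gauge diagram for $\mathcal A(\lambda)$ with fixed outgoing momenta $k_1,\dots,k_m$. Choose the polarisation vectors of the initial gluon and of a transverse photon orthogonal to $n$ and $\bar n$. The numerator is then a polynomial in $\lambda$, times $\sqrt\lambda$ for a quark.

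The second Symanzik polynomial is a sum over ways of dividing the graph into two trees. Each term is a product of Feynman parameters times minus the square of the momentum entering one tree. Choose the tree that does not contain the current. Its momentum is, up to sign, $k$ or $k-\lambda n$, where $k$ is a partial sum of the $k_j$. Since $k^2\ge0$ and $n\cdot k\ge0$, the polynomial has the form

$$\mathcal F=\lambda A-B,\qquad A\ge0,\quad B\ge0,\tag{9}$$

with $A,B$ independent of $\lambda$. Propagators outside loops have the same form.

With $\tau=B/(A+B)\in[0,1]$ we can write

$$(\mathcal F-i0)^\alpha=e^{-i\pi\alpha}(A+B)^\alpha\,[\tau-\lambda(1-\tau)]^\alpha.\tag{10}$$

For $\lambda\notin[0,\infty)$ the bracket is never zero or negative, so its principal power is holomorphic. Equation (10) reproduces the Feynman prescription for $\lambda<0$. It does so for $\lambda>0$ if the axis is approached from below. The conjugate amplitude has the same form, with the axis approached from above.

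Now integrate over phase space at fixed $\nu$, with a test function of $\sigma$ supported in $[0,\sigma_0]$. The domain of all integrations is compact. The factors that can be singular are powers of the first Symanzik polynomials, of the sums $A+B$ and of phase space factors. None of them depends on $u_1$ or $u_2$.

Dimensional regularisation is the meromorphic continuation in the exponents of these factors, and it is constructed by resolving their singularities [14]. The resolution can be chosen so that each $\tau$ becomes smooth. The brackets in (10) then belong to the smooth function on which the continued distribution acts. Every coefficient of the Laurent series in $\epsilon$ is therefore holomorphic for

$$u_1,u_2\in\mathbb C\setminus[-\sigma_0,\infty).\tag{11}$$

The square roots in (2) are taken with $-2\pi<\arg u_1<0<\arg u_2<2\pi$. Trading $\nu$ for $Q^2$ multiplies each order by a power of $\bar u$, which is holomorphic as well.

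The space like function is the boundary value at $(u_1-i0,\,u_2+i0)$ with $u_r>0$. A holomorphic function is determined by such a boundary value on an open set [15]. The continuation is thus unique.

**Products.** The integral (3) runs over real $\kappa\in[0,\sigma]$. If $\lambda_r\notin[0,\infty)$, then also $u_r+\kappa\notin[0,\infty)$. Products of holomorphic kernels are therefore holomorphic. So is $W^{-1}$, by the explicit inverse of (5), and hence so is $K$.

At each order $\Gamma$ is the pole part of an expression built from $W$ and lower order terms. By induction $\Gamma$, $C$ and $P$ are holomorphic too. Poles in $\epsilon$ that cancel for $u_r>0$ cancel everywhere, by uniqueness.

Put $\tilde k(z)=v\,k(-v,-v;v(1-z))$ and substitute $\kappa=v(1-y)$ in (3). This gives

$$\widetilde{k\circ k'}(z)=\int_z^1\frac{dy}{y}\,\tilde k(y)\,\tilde k'(z/y).$$

Multiplication by a power of $z$ respects Mellin convolutions, so

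$$\mathcal X[k\circ k']=\mathcal X[k]\otimes\mathcal X[k'],\qquad \mathcal X[\delta(\sigma)]=\delta(1-z).\tag{12}$$

**The time like point.** At $u_1=u_2=-v$ one has $\lambda=-zv$ and $q^2=2\nu v=Q^2$. The diagrams of $\mathcal A$ are now those for the production of $X$ and an antiparton of momentum $zv\,n$. They carry the correct Feynman prescription, by (10). The phase of the crossed wave function cancels between $\mathcal A$ and $\bar{\mathcal A}$, and $\sqrt{\lambda_1\lambda_2}=zv$.

The phase space of the detected parton supplies $z^{1-2\epsilon}$, and its states are summed instead of averaged. Hence

$$W^T=c\,z^{-2\epsilon}\,\mathcal X[W]\,G,\qquad G={\rm diag}\Big(1,\;(1-\epsilon)\frac{C_F}{n_f}\Big),\tag{13}$$

where the second entry of $G$ is $g_g/g_q$. The diagonal matrix $c$ normalises the $T$ and $\phi$ Born terms to $\delta(1-z)$. It has $c_L=1/(d-2)$, because the transverse polarisations are now summed. At $\epsilon=0$ its entries are those given in (8).

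**The invariants.** By (12) and (13), $G$ cancels in

$$K^T=\frac{\partial W^T}{\partial\ln Q^2}\otimes(W^T)^{-1}=c\,z^{-2\epsilon}\,\mathcal X[K]\,c^{-1}.$$

Since $K$ is finite we may set $\epsilon=0$. This proves (8).

The scheme dependent quantities follow as well. Put $P'=G^{-1}z^{-2\epsilon}\mathcal X[P]\,G$ and consider

$$\beta_\epsilon\frac{\partial Z}{\partial a_s}=P'\otimes Z-Z\otimes P^T,\qquad Z=1+\sum_{m\ge1}a_s^mZ^{(m)}.\tag{14}$$

We require $Z$ to be regular at $\epsilon=0$ and $P^T$ to be independent of $\epsilon$. At order $a_s^m$ the equation reads

$$-m\epsilon Z^{(m)}=P'^{(m-1)}-P^{T(m-1)}+\text{lower order terms}.$$

Setting $\epsilon=0$ fixes $P^{T(m-1)}$, and dividing by $\epsilon$ then fixes $Z^{(m)}$. So (14) has a unique solution.

Let $\Gamma^T$ be the pure pole solution of $\beta_\epsilon\,\partial\Gamma^T/\partial a_s=P^T\otimes\Gamma^T$. Then $Z\otimes\Gamma^T$ and $G^{-1}z^{-2\epsilon}\mathcal X[\Gamma]\,G$ satisfy the same equation and both start with 1, so they are equal. By (13), $W^T$ is a finite factor times $\Gamma^T$.

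Thus $P^T$ is the $\overline{\rm MS}$ time like splitting matrix, with $P^T_{ij}$ describing $i\to j$. At $\epsilon=0$,

$$P^T=Z^{-1}\otimes P'\otimes Z-\beta\,Z^{-1}\otimes\frac{\partial Z}{\partial a_s},\qquad C^T=c\,\mathcal X[C]\,G\otimes Z.\tag{15}$$

These extend to all orders the relations of Ref. [3] for splitting functions and coefficient functions. The factor $Z$ depends on the splitting kernels alone. Its first term is

$$Z^{(1)}_{ij}=2P^{T(0)}_{ij}\,(\ln z+a_{ij}),\qquad a_{qg}=-a_{gq}=\tfrac12,\quad a_{qq}=a_{gg}=0.$$

This is the factor of Refs. [3,6], up to normalisation and the order of the indices.

As a check, consider the one loop transverse quark coefficient. Apart from $\sqrt\lambda$, the real emission amplitude is linear in $1/\lambda$, so its contribution is fixed by the forward limit. The form factors at $Q_1^2$ and $Q_2^2$ add up to the forward virtual term times $\cosh(\epsilon\ell/2)$, where $\ell=\ln(u_1/u_2)$. One finds

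$$C^{(1)}_{Tq}=2C_F(1+x_1x_2)\Big[\frac{\ln(\sigma/\bar u)}{\sigma}\Big]_++3C_F(1-x_1-x_2)\Big[\frac1\sigma\Big]_+-C_F\Big(9+4\zeta_2+\frac{\ell^2}{2}\Big)\delta(\sigma).\tag{16}$$

The plus distributions integrate to zero on $[0,\bar u]$. This agrees with the discontinuity of Eqs. (2.17) and (2.18) of Ref. [16].

Under $\mathcal X$ we have $\ell\to-2\pi i$, and (15) gives

$$C^{T(1)}_{Tq}=2C_F\Big\{(1+z^2)\Big[\frac{\ln(1-z)}{1-z}\Big]_++\frac{2(1+z^2)\ln z}{1-z}-\frac32\Big[\frac1{1-z}\Big]_++\frac32(1-z)\Big\}+C_F(8\zeta_2-9)\,\delta(1-z).$$

This is the known result [17]. The change from $-4\zeta_2$ to $+8\zeta_2$ comes from the term $\ell^2$, which cannot be seen at $\xi=0$.

## 4. THE FORWARD LIMIT

Almasy, Moch and Vogt found that the NNLO violation of the forward relation for the diagonal kernels is proportional to $\beta_0$ [4]. They suggested that it is analogous to the violation of the Crewther relation. We derive this to all orders, for both singlet systems, from two further inputs.

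**(H1) Threshold expansion.** At each order in $a_s$ and $\epsilon$, and apart from the square roots in (2), $\sigma W$ is a convergent series in integer powers of $\sigma/u_1$ and $\sigma/u_2$ near $\sigma=0$. The coefficients are polynomials of bounded degree in $\ln\sigma$, $\ln u_1$ and $\ln u_2$. The most singular terms of $W$ are distributions, as in (16).

This is the form given by the method of regions, and it underlies Refs. [8,9]. We assume it and do not prove it.

**(H2) Conformal expansion.** At $\epsilon=\epsilon_*=\beta(a_s)/a_s$ the theory is conformal. A twist two primary operator of even spin $j$ and anomalous dimension $\gamma$ then contributes to the Compton amplitude $I$ a constant times its matrix element times

$$\nu^{-\gamma/2}\,\bar u^{\,e_I}\int_0^1d\alpha\,[\alpha(1-\alpha)]^{b-\epsilon}\,[\alpha u_1+(1-\alpha)u_2]^{-b-e_I},\qquad b=j+\frac\gamma2.\tag{17}$$

Here $e_T=0$ and $e_L=1$ (Eqs. (3.19) and (3.20) of Ref. [16]). For a scalar source of dimension $\Delta_\phi$ one has $e_\phi=d-1-\Delta_\phi$ [18]. The form (17) is fixed by symmetry, so it holds for singlet operators too.

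Series of the type (H1) are closed under products and inversion. Write $\ln u_{1,2}=\ln\bar u\pm\ell/2$, and let $\partial_\ell$ differentiate the explicit logarithm $\ell$ only. This is a derivation of the product (3), because $\ln(u_r+\kappa)$ equals $\ln u_r$ plus a power series.

Let $\mathcal X_0$ be the map (7) with the phases $\mp i\pi$ dropped from $\ln u_r$. It also satisfies (12), and it needs only the forward kernel:

$$\mathcal X_0[K_{IJ}](z)=-\eta_I\eta_J\,z\,K_{IJ}(x=1/z),\qquad \ln(1-x)\to\ln(1-z)-\ln z.$$

The signs $\eta_T=1$, $\eta_L=\eta_\phi=-1$ come from the square roots. This is the continuation called $AC_0$ in Ref. [4].

By time reversal all kernels are symmetric under $u_1\leftrightarrow u_2$. Odd powers of $\partial_\ell$ therefore drop out at $u_1=u_2$, and

$$\mathcal X[K]-\mathcal X_0[K]=\mathcal X_0\big[(\cos2\pi\partial_\ell-1)K\big]\equiv\sum_{r\ge0}\epsilon^r\Delta_r(a_s).\tag{18}$$

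We show below that $\partial_\ell K=0$ at $\epsilon=\epsilon_*$. The sum (18) then vanishes there, which determines $\Delta_0$. Together with (8) this gives, in four dimensions,

$$\boxed{\,K^T_{IJ}-\frac{c_I}{c_J}\mathcal X_0[K_{IJ}]=-\frac{c_I}{c_J}\sum_{r\ge1}\Big(\frac{\beta(a_s)}{a_s}\Big)^r\Delta_{r,IJ}(a_s)\,}.\tag{19}$$

*The violation is thus proportional to $\beta$, and it is fixed by the $\epsilon$ dependence of lower orders.* The identity holds near $z=1$ and extends by analytic continuation.

For the proof set $\epsilon=\epsilon_*$, keep $\mu$ fixed, and evolve first in $\nu$ instead of $Q^2$. This choice is in the spirit of the reciprocity respecting evolution of Ref. [10].

**A commuting operator.** Call the integral in (17) $\psi_b$ when $e_I=0$. It satisfies the hypergeometric equation

$$\Omega\,\psi_b=b(b+1-2\epsilon)\,\psi_b,\qquad \Omega=u_1u_2\,\partial^2+\epsilon(u_1+u_2)\,\partial.\tag{20}$$

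The whole expression (17) is a multiple of $\nu^{-\gamma/2}E_I\psi_b$. Here $E_I=\bar u^{\,e_I}(-\partial)^{e_I}$, and $(-\partial)^e$ has the kernel $\sigma^{-1-e}/\Gamma(-e)$. Define

$$\hat C=E^{-1}\circ C,\qquad H=\frac{\partial\hat C}{\partial\ln\nu}\circ\hat C^{-1}.$$

Since $\beta_\epsilon=0$, the kernel $H$ is independent of $\nu$. It is therefore homogeneous.

Put $\lambda=(\lambda_1+\lambda_2)/2$. Let $\varphi_j$ be the diagonal matrix with quark entry $\lambda^{-j}$ and gluon entry $\sqrt{\lambda_1\lambda_2}\,\lambda^{-j-1}$. By the dispersion relation in $\lambda$, the moments $C\circ\varphi_j$ with large even $j$ are the Taylor coefficients of the Compton amplitude.

By (H2), $M_j=\hat C\circ\varphi_j$ is then a combination of the functions $\xi^{j'-j}\nu^{-\gamma/2}\psi_b$ belonging to spins $j'\ge j$. The coefficients are constants. Those with $j'=j$ form an invertible matrix, as they do at lowest order.

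The system is triangular, so it can be inverted order by order in $\xi$. By (20), $\Omega M_j$ is thus a combination of the $\xi^{j'-j}M_{j'}$ with constant coefficients. On all of these $H$ acts as $\partial/\partial\ln\nu$, which commutes with $\Omega$. Hence

$$[\Omega,H]\circ\hat C\circ\varphi_j=0$$

for all large even $j$. These moments determine a kernel, and $\hat C$ is invertible. Therefore $[\Omega,H]=0$.

**Absence of $\ell$.** The operator $\Omega$ contains no logarithms, so $D=\partial_\ell H$ also commutes with it. Suppose that $D\neq0$. Take its Laplace transform $\int d\sigma\,e^{-\omega\sigma}D$ term by term, and let $f$ be the part with the highest power of $\omega$, logarithms included. By homogeneity $f$ is a function of $N_r=u_r\omega$.

The leading part of $\Omega$ is $N_1N_2$. Up to sign, the leading part of $[\Omega,D]$ is the Poisson bracket

$$\frac{\partial(N_1N_2)}{\partial\omega}\,\partial f-\partial(N_1N_2)\,\frac{\partial f}{\partial\omega}=(N_1-N_2)\Big(N_2\frac{\partial f}{\partial N_2}-N_1\frac{\partial f}{\partial N_1}\Big).$$

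This must vanish. So $f$ depends only on $N_1N_2$, and is symmetric under $u_1\leftrightarrow u_2$. But $H$ is symmetric, which makes $\partial_\ell H$ antisymmetric. Hence $f=0$, a contradiction. We conclude that $\partial_\ell H=0$.

**Return to $Q^2$.** Substituting $\nu=Q^2/2\bar u$ gives $C=U\circ\hat C(\nu_0)$, where $\nu_0$ is a reference value and

$$U=\sum_{m\ge0}\frac1{m!}\ln^m\!\Big(\frac{Q^2}{2\nu_0\bar u}\Big)\,E\circ H^m.$$

It follows that $K=U\circ H\circ U^{-1}$. None of these factors contains $\ell$. So $\partial_\ell K=0$, which completes the derivation of (19).

We test this on the non-singlet transverse kernel. There the convolutions commute, so at $\epsilon_*$ we have $\mathcal X[P]=\mathcal X[K]=\mathcal X_0[K]=\mathcal X_0[P]$. Since $P$ does not depend on $\epsilon$, $\mathcal X[P]=\mathcal X_0[P]$ holds in general. The violation is then

$$\beta\,\frac{\partial}{\partial a_s}\ln\frac{\mathcal X[C]}{\mathcal X_0[C]},$$

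with the logarithm taken in Mellin space.

At order $a_s^2$ and $x<1$, only the hard region of the one loop amplitude produces $\ell$, again through $\cosh(\epsilon\ell/2)$. Subtract the product of the form factor and the one loop real emission. The leading pole that remains is a product of two factors:

- $-P^{(0)}/2\epsilon$, from the collinear integration;
- $-(4C_F/\epsilon)\ln x$, from the hard part of the one loop splitting amplitude [19].

Multiplying by $\epsilon^2\ell^2/8$, we find that $\ln C$ contains $\frac14a_s^2\,\ell^2\,C_FP^{(0)}(x)\ln x$. With $\ell^2\to-24\zeta_2$ and $\ln x\to-\ln z$ this gives

$$K^{T}-\mathcal X_0[K]=-12\,\zeta_2\,\beta_0\,C_F\,P^{(0)}(z)\ln z\;a_s^3+O(a_s^4)\qquad(z<1).$$

This is Eq. (9) of Ref. [4], obtained here without any three loop input.

Equations (8) and (15) use neither (H1) nor conformal symmetry, while (19) is conditional on (H1). All three are statements of massless perturbation theory. The price of the exact relation is that the space like input must be known at non-zero skewness.
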